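\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathsf d}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\tp}{\tilde\phi}
\newcommand{\tE}{\tilde E}

\title{Global Stability of Shock Profiles for the Navier--Stokes--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
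We prove that a shock profile of the one-dimensional isothermal Navier--Stokes--Poisson system attracts, up to a shift, every $H^1$ perturbation without vacuum, provided that the Debye length is small compared with the width of the shock. This condition does not involve the initial data. It holds for all sufficiently weak shocks at a fixed Debye length, and for a shock of any amplitude at a sufficiently small Debye length. The relative energy modulo translations never exceeds a fixed multiple of its initial value, and the convergence takes place in $H^1$. This extends a theorem of Kang, Kwon and Shim on small $H^2$ perturbations of weak shocks. The proof uses a weighted relative energy that is minimized over all monotone deformations of the profile.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Navier--Stokes--Poisson system}
Isothermal viscous ions coupled to Boltzmann electrons are governed, in Lagrangian mass coordinates, by the Navier--Stokes--Poisson (NSP) system
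\begin{equation}\label{NSP}
v_t-u_x=0,\qquad
u_t+\Big(\frac Kv\Big)_x=\Big(\frac{\nu u_x}{v}\Big)_x-\frac{\phi_x}{v},\qquad
-\lambda^2\Big(\frac{\phi_x}{v}\Big)_x=1-ve^{\phi},
\end{equation}
for $t>0$ and $x\in\R$. The unknowns are the specific volume $v>0$, the velocity $u$ and the electric potential $\phi$. The positive constants $K$, $\nu$, $\lambda$ are the ion temperature, the viscosity and the Debye length. We prescribe
\begin{equation}\label{ic}
(v,u)(0,x)=(v_0,u_0)(x),\qquad (v,u,\phi)(t,\pm\infty)=(v_\pm,u_\pm,-\log v_\pm).
\end{equation}
Since $v$ determines $\phi$, we denote a state by $U=(v,u)$.

\subsection{Shock profiles and orbital stability}
We assume that the end states form a Lax $2$-shock of the quasi-neutral Euler system:
\begin{equation}\label{RH}
0<v_-<v_+,\qquad u_+-u_-=-\sigma(v_+-v_-),\qquad \sigma=\sqrt{\frac{K+1}{v_-v_+}}.
\end{equation}
The case of a $1$-shock follows by reflection. Besides $K$, the problem has two dimensionless parameters,
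\[
\delta_S:=\frac{v_+}{v_-}-1,\qquad \lambda_S:=\frac{\lambda}{\nu\sqrt{v_-}}.
\]
Let $M>0$ be arbitrary. We work in the regime
\begin{equation}\label{regime}
\delta_S\le M,\qquad \lambda_S\le M,\qquad \lambda_S\delta_S\le\eps_0(K,M).
\end{equation}
In the mass coordinate the screening length is of order $\lambda/\sqrt{v_-}$ and the shock width is of order $\nu/\delta_S$, so $\lambda_S\delta_S$ measures their ratio.

\begin{proposition}\label{P:profile}
If \eqref{RH} and \eqref{regime} hold with $\eps_0(K,M)$ small enough, then \eqref{NSP} has a smooth traveling wave $(v^S,u^S,\phi^S)(x-\sigma t)$ with $(v^S)'>0$. It tends to the end states exponentially fast, and its derivatives decay exponentially.
\end{proposition}

We write $U^\xi=(v^\xi,u^\xi):=U^S(\cdot-\xi)$ and $\phi^\xi:=\phi^S(\cdot-\xi)$. With $\ell(r):=r\log r-r+1$, the distance from a state to a translate is measured by the relative energy
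\[
\cE(U|U^\xi):=\int_\R\Big(|u-u^\xi|^2+\nu^2\Big|\Big(\log\frac{v}{v^\xi}\Big)_x\Big|^2+\frac v{v^\xi}-1-\log\frac v{v^\xi}
+ve^{\phi^\xi}\ell\big(e^{\phi-\phi^\xi}\big)+\lambda^2v\Big|\frac{\phi_x}{v}-\frac{\phi^\xi_x}{v^\xi}\Big|^2\Big)dx.
\]
Orbital stability will be expressed as a bound on $\inf_\xi\cE(U(t)|U^\xi)$.

\subsection{Literature}
For the barotropic Navier--Stokes equations, the stability theory of viscous shocks goes back to Matsumura and Nishihara \cite{MN}, who treated small perturbations of zero mass. Kang and Vasseur \cite{KV} obtained a weighted contraction with a shift for large perturbations of weak shocks, with a density-dependent viscosity. For constant viscosity, Zhang and Zhao \cite{ZZ} allow large $H^1$ data when the shock is weak relative to the data, and Wu and Yuan \cite{WY} allow any shock when the relative energy is small. Closest to our method is the work of Mei and Yuan \cite{MY}. For the pressure $v^{-\gamma}$ with $\gamma>1$ and a viscosity proportional to $v^{-\alpha}$ with $0<\alpha\le\gamma$, they remove both smallness assumptions by letting the levels of the profile move independently of each other.

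For \eqref{NSP}, Duan, Liu and Zhang \cite{DLZ} constructed weak shock profiles and proved their stability under small zero-mass perturbations. Periodic perturbations were studied in \cite{LMY}. Kang, Kwon and Shim \cite{KKS} removed the zero-mass condition: for a weak shock and a small $H^2$ perturbation, they proved convergence in $L^\infty$ to a shifted profile. Shim treated composite waves \cite{S1} and spectral stability \cite{S2}. For the heat-conducting system, weak shocks are considered in \cite{DL,LY}. For that system Guo, Song and Wang \cite{GSW} admit large $H^1$ perturbations of composite waves, with strengths that are small in terms of the data.

We are not aware of an earlier stability result for NSP shocks that covers strong shocks, or in which one fixed profile attracts data of every size.

\subsection{Main result}

\begin{theorem}\label{Main}
For every $K>0$ and $M>0$ there is $\eps_0(K,M)>0$ with the following property. Assume \eqref{RH} and \eqref{regime}, and let $U_0=(v_0,u_0)$ be any data with
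\[
U_0-U^S\in H^1(\R),\qquad \inf v_0>0.
\]
\begin{enumerate}
\item[(i)] The problem \eqref{NSP}--\eqref{ic} has a unique global solution with
\[
U-U^S\in C([0,\infty);H^1),\quad u-u^S\in L^2_{\rm loc}([0,\infty);H^2),\quad \phi-\phi^S\in C([0,\infty);H^2).
\]
Both $v$ and $1/v$ are bounded on $[0,\infty)\times\R$. If $U_0-U^S\in H^2$, then $U-U^S\in C([0,\infty);H^2)$ and $\phi-\phi^S\in C([0,\infty);H^3)$.
\item[(ii)] There is $C=C(K,M,\delta_S)$, independent of the data, such that
\begin{equation}\label{orbital}
\inf_{\xi\in\R}\cE(U(t)|U^\xi)\le C\,\cE(U_0|U^S)\qquad\text{for all }t\ge0.
\end{equation}
\item[(iii)] There is a shift $X\in C^1([0,\infty))$ with $X(0)=0$, $\dot X\in L^2(0,\infty)$ and $\lim_{t\to\infty}\dot X(t)=0$, such that
\begin{equation}\label{behavior}
\lim_{t\to\infty}\big\|(v,u,\phi)(t,\cdot)-(v^S,u^S,\phi^S)(\cdot-\sigma t-X(t))\big\|_{H^1}=0.
\end{equation}
\end{enumerate}
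\end{theorem}

\begin{remark}
For fixed $K,\nu,\lambda,v_-$, condition \eqref{regime} holds for all sufficiently weak shocks. Hence the main theorem of \cite{KKS} remains true without any smallness of the perturbation, and one threshold for the shock strength serves for all data. Condition \eqref{regime} also holds for an arbitrary ratio $v_+/v_-$ once $\lambda_S$ is small. Moreover, (iii) gives $X(t)=o(\sqrt t)$, and it shows that the profile is unique in $U^S+H^1$ up to translation.
\end{remark}

\begin{remark}
We have not been able to remove \eqref{regime}, and $\eps_0$ is not explicit. The proof needs a monotone profile. It says nothing about shocks whose width is comparable to the screening length or smaller.
\end{remark}

\textit{Plan of the paper}: Section 2 reduces Theorem \ref{Main} to an a priori estimate. Section 3 introduces the functional and studies its minimizers, and Section 4 contains pointwise elliptic estimates. Section 5 shows that the functional decreases, from which the a priori estimate is derived in Section 6. The appendices treat the profile and the Poisson equation, global existence, and the large-time limit.

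\section{A priori estimate and proof of Theorem \ref{Main}}

\subsection{Normalization}
Replace $(t,x,v,\phi,\lambda)$ by $(\sigma t/\nu,\,x/\nu,\,\sigma v,\,\phi-\log\sigma,\,\lambda\sqrt\sigma/\nu)$ and add a constant to $u$. This multiplies $\cE$ by a constant, and it allows us to assume
\[
\nu=\sigma=1,\qquad v_-v_+=\kappa:=K+1,\qquad u_\pm=v_\mp .
\]
Put $L:=v_-+v_+$, $\delta:=v_+-v_-$ and $\eps:=\lambda\delta$. The letters $c,C$ denote positive constants depending only on $K$ and $M$. Further dependence is shown by a subscript. Thus $c\le v_\pm\le C$, $\lambda\le C$ and $\eps\le C\eps_0$. Integrals without limits are taken over $\R$ with respect to $x$, unless another variable is shown. We set
\[
n=\frac1v,\quad m=e^\phi,\quad z=vm,\quad E=n\phi_x,\quad P=m-\frac{\lambda^2}2E^2,\quad \Pi=Kn+P,\quad h=u-(\log v)_x .
\]
Then \eqref{NSP} gives
\begin{equation}\label{sys}
\lambda^2E_x=z-1,\qquad P_x=E,\qquad u_t+\Pi_x=(nu_x)_x,\qquad h_t+\Pi_x=0 .
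\end{equation}

The next two lemmas are proved in Appendix A. The first describes the profile in terms of the value $s$ of its specific volume. A subscript $s$ denotes a derivative.

\begin{lemma}\label{L:profile}
For small $\eps$ there is a function $\bar P$ on $[v_-,v_+]$, with $\|\bar P\|_{C^4}\le C$ and $\bar P(v_\pm)=1/v_\pm$, such that the functions
\begin{gather*}
\bar u=L-s,\qquad \bar\Pi=K/s+\bar P,\qquad \omega=s(\bar u-\bar\Pi),\qquad \bar E=\omega\bar P_s,\\
\bar m=e^{\bar\phi}=\bar P+\lambda^2\bar E^2/2,\qquad \bar z=s\bar m
\end{gather*}
satisfy
\begin{gather}
\lambda^2\omega\bar E_s=\bar z-1,\qquad \bar\phi_s=s\bar P_s,\qquad \omega(v_\pm)=0,\qquad -3\le\omega_{ss}\le-1,\label{prof1}\\
\|s\bar P-1\|_{C^2}+|\bar z-1|\le C\eps,\qquad |\bar E|\le C\omega\le C\delta^2,\qquad |\bar E_s|\le C\delta.\label{prof2}
\end{gather}
\end{lemma}

Let $s_*$ be the maximum point of $\omega$. Solving $(v^S)'=\omega(v^S)$, $v^S(0)=s_*$, and setting $u^S=\bar u(v^S)$, $\phi^S=\bar\phi(v^S)$, we obtain Proposition \ref{P:profile}. Along the profile, $h=\Pi=\bar\Pi(v^S)$.

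\begin{lemma}\label{L:Poisson}
If $v-v^S\in H^1$ and $\inf v>0$, the Poisson equation has a unique solution $\phi\in\phi^S+H^2$. The map $v-v^S\mapsto(\phi-\phi^S,E)$ is $C^1$ from $H^1$ to $H^2\times H^2$. We have $\inf n\le m\le\sup n$ and
\begin{equation}\label{Modica}
P>0,\qquad\text{that is,}\qquad \lambda^2E^2<2m .
\end{equation}
Two such solutions satisfy $\|(\phi_1-\phi_2,E_1-E_2)\|_{H^1}\le C'\|v_1-v_2\|_{L^2}$, where $C'$ depends only on $\lambda$ and on upper bounds for $v_i$ and $1/v_i$.
\end{lemma}

\subsection{Local existence}

\begin{proposition}\label{P:local}
For data as in Theorem \ref{Main} there is a unique solution with the regularity in (i) on a time interval whose length depends only on the parameters, on $\|U_0-U^S\|_{H^1}$ and on $\inf v_0$. It depends continuously on the data in $H^1$. If $U_0-U^S\in H^2$, then $U-U^S\in C_tH^2\cap C^1_t(H^1\times L^2)$ and $\phi-\phi^S\in C_tH^3$ as long as the solution exists.
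\end{proposition}

\begin{proof}
By Lemma \ref{L:Poisson}, the force $-E$ is a locally Lipschitz term of lower order. The usual contraction argument for the one-dimensional Navier--Stokes equations therefore applies. For the last assertion, note that $u_t$ solves $(u_t)_t=(n(u_t)_x-n^2u_x^2-\Pi_t)_x$ with $n^2u_x^2+\Pi_t\in L^2_tL^2$. Hence $u_t\in C_tL^2\cap L^2_tH^1$. The function $\rho=(\log v)_x$ solves $\rho_t+Kn\rho=u_t+E$, so $\rho\in C_tH^1$. The rest follows from \eqref{sys}.
\end{proof}

\subsection{A priori estimate}
Define
\[
\dd(t,\xi):=\int\Big(|(U(t)-U^\xi)_x|^2+v^\xi_x\,|U(t)-U^\xi|^2\Big),\qquad \dd_*(t):=\inf_{\xi\in\R}\dd(t,\xi).
\]

\begin{proposition}\label{Apriori}
Let $\eps_0(K,M)$ be small enough, and let $U$ be a solution on $[0,T]$ with $U_0-U^S\in H^2$. Then \eqref{orbital} holds on $[0,T]$, and
\begin{equation}\label{apriori}
C_0^{-1}\le v\le C_0,\qquad \int_0^T\dd_*(t)\,dt\le C_0 ,
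\end{equation}
where $C_0$ depends only on the parameters and on an upper bound for $\cE(U_0|U^S)$.
\end{proposition}

\subsection{Proof of Theorem \ref{Main}}
Assertions (i) and (ii) are deduced from Propositions \ref{P:local} and \ref{Apriori} in Appendix B. Assertion (iii) is deduced from \eqref{apriori} in Appendix C.

\subsection{Main ideas for the proof of Proposition \ref{Apriori}}
We compare the solution with a deformed profile whose specific volume is an arbitrary increasing function $s(x)$. The relative energy is weighted by the reciprocal of the pressure of the profile, the deviation of $s_x$ from $\omega(s)$ is penalized by $\omega\ell(s_x/\omega)$, and the sum is minimized over $s$. For the barotropic Navier--Stokes equations this construction is due to Mei and Yuan \cite{MY}, and it leads to an exact dissipation identity.

The electric field makes the pressure $\Pi$ nonlocal, and the identity acquires error terms. Since $\eps_0$ must not depend on the data, these errors have to be absorbed without any bound on the density or on the total energy. For this purpose we modify the functional in two ways, both of a small size $\theta$. We mix the kinetic energies of $h$ and $u$, as in the two-velocity entropy of \cite{BDZ}, and we multiply the weight by $1+\theta s$. The Euler--Lagrange equation then forces $s_x$ to be small wherever the state is extreme. In particular, all moments of $v$ and $1/v$ with respect to $s_x\,dx$ are bounded independently of the solution (Lemma \ref{L:moments}). We write every electric error as an integral against $s_x\,dx$ and estimate it through \eqref{Modica}, a gradient bound of the type introduced by Modica \cite{Mo}.

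\section{A relative functional with a deformed profile}

In Sections 3--5, $U$ is a state with $U-U^S\in H^2$ and $\inf v>0$. We use a small number $\theta\in(0,1/3)$, to be fixed in Section 5, and put $S:=\log(1/\theta)$. We always assume that $\eps$ is small in terms of $\theta$. The constants $c,C$ do not depend on $\theta$.

\subsection{Construction of the weight and the functional}
Let $\mathcal A$ be the set of nondecreasing absolutely continuous functions $s:\R\to[v_-,v_+]$ with $s(\pm\infty)=v_\pm$ and $\int\omega\ell(s_x/\omega)<\infty$. Here and below, $\omega$ and all barred functions are evaluated at $s(x)$. The integrand is zero where $s=v_\pm$. Set
\[
b:=1+\theta s,\qquad a:=b/\bar\Pi .
\]
By \eqref{prof2}, $\|\kappa a-sb\|_{C^2[v_-,v_+]}\le C\eps$. In particular $c\le a,a_s\le C$.

A tilde denotes the difference from the barred quantity, as in $\tu=u-\bar u$ and $\tE=E-\bar E$, and $\tv=v-s$. We also write
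\begin{gather*}
k=h-\bar\Pi,\qquad \mu=e^w=\frac sv,\qquad Q=\frac1\mu-1+w=\frac{\ell(\mu)}\mu,\\
\cK=\frac{(1-\theta)k^2+\theta\tu^2}2,\qquad \cH=\frac{s_x-\omega}s,\qquad \zeta=\tp-w=\log\frac z{\bar z}.
\end{gather*}
From \eqref{sys} and Lemma \ref{L:profile} we obtain
\begin{align}
\tu-k&=(\log v)_x-\omega/s=\cH-w_x,\label{id1}\\
\lambda^2\tE_x&=z-\hat z,&&\hat z:=\bar z+\lambda^2\bar E_s\,s\cH,\label{id2}\\
n\tp_x&=E-\mu\bar P_x=\tE-Y,&&Y:=\bar P_s\big((\mu-1)s_x+s\cH\big).\label{id3}
\end{align}
Our functional is
\begin{equation}\label{F}
\cF(U,s):=\int a\Big(\cK+KQ+v\bar m\,\ell(e^{\tp})+\frac{\lambda^2}2v(E^2-\bar E^2)-\lambda^2\bar\phi_x\tE\Big)
+(1-\theta)\int\frac bs\,\omega\,\ell\Big(\frac{s_x}\omega\Big).
\end{equation}

\subsection{Comparison with the relative energy}
Let $\cF_0(U,s):=\int\eta_0$, where
\[
\eta_0:=k^2+\tu^2+Q+v\bar m\,\ell(e^{\tp})+\lambda^2v\tE^2+\omega\ell(s_x/\omega).
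\]
By \eqref{id1}, $\cF_0(U,v^\xi)$ is comparable to $\cE(U|U^\xi)$.

\begin{lemma}\label{L:translate}
Let $s\in\mathcal A$, choose $\xi$ with $s(\xi)=s_*$, and put $d=s-v^\xi$. Then
\[
\cE(U|U^\xi)+\|d\|_{L^2}^2\le C_\delta\,\cF_0(U,s).
\]
If $s\cH\in W^{1,1}$, then also $\|d\|_{L^\infty}+\|d_x\|_{L^2}\le C_\delta\|(s\cH)_x\|_{L^1}$.
\end{lemma}

\begin{proof}
We have $d(\xi)=0$ and $d_x=\beta d+s\cH$, where $\beta=\int_0^1\omega_s(v^\xi+\tau d)\,d\tau$. By \eqref{prof1}, $\operatorname{sgn}(x-\xi)\beta\le-|v^\xi-s_*|/2$. Hence
\begin{equation}\label{conv}
|d|\le C_\delta\,e^{-c_\delta|\cdot|}*|s\cH|.
\end{equation}
With $J=s_x/\omega$ we have $|s\cH|=\omega|J-1|\le C\big(\sqrt{\omega\ell(J)}+\omega\ell(J)\big)$. Thus $|d|\le d_1+d_2$ with $\|d_1\|_{L^2}^2+\|d_2\|_{L^1}\le C_\delta\int\omega\ell(J)$. Since $|d|\le\delta$, we have $d^2\le4d_1^2+2\delta d_2$, and so $\|d\|_{L^2}^2\le C_\delta\int\omega\ell(J)$. The integrand of $\cE(U|U^\xi)$ is at most $C\eta_0+C(1+v)d^2$, and $v\le C(1+Q)$. This proves the first claim.

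The bound on $\|d\|_{L^\infty}$ follows from \eqref{conv}. Multiplying $d_x=\omega(s)-\omega(v^\xi)+s\cH$ by $d_x$ and integrating by parts, we find
\[
\int d_x^2=-\int d\,(s\cH)_x-\int v^\xi_x\big(\omega(s)-\omega(v^\xi)-\omega_s(v^\xi)d\big)\le\|d\|_{L^\infty}\|(s\cH)_x\|_{L^1}+C\|d\|_{L^\infty}^2.\qedhere
\]
\end{proof}

The proof shows in particular that $s-v^S\in L^2$, so $\cF_0$ is finite on $\mathcal A$.

\begin{lemma}\label{L:equiv}
For all $s\in\mathcal A$ we have $c\theta\cF_0\le\cF\le C\cF_0$.
\end{lemma}

\begin{proof}
Put $\varrho=\omega v-ss_x$. Then
\[
\tfrac12v(E^2-\bar E^2)-\bar\phi_x\tE=\tfrac12v\tE^2+\bar P_s\varrho\tE ,
\]
so it suffices to bound $\lambda^2\int|\varrho\tE|$ by a small multiple of $\cF_0$. We use the elementary inequality
\[
(\alpha-J)^2\le8\max(\alpha,J)\big(\alpha-1-\log\alpha+\ell(J)\big)
\]
with $\alpha=v/s$ and $J=s_x/\omega$. It gives $\varrho^2\le C\omega v\eta_0$ where $\varrho\ge0$, and $\varrho^2\le Cs_x\min(s_x,\eta_0)$ where $\varrho<0$. Therefore
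\begin{equation}\label{cross}
\lambda^2\int|\varrho\tE|\le C\eps\cF_0+CB\min\big(\delta,\sqrt{\delta\cF_0}\big),\qquad B:=\lambda^2\|\tE\|_{L^\infty}.
\end{equation}
Let $R\ge2$. Where $\max(w,\tp)\le R$, the formula $\tilde z=v\tilde m+\bar m\tv$ gives $\tilde z^2\le C_Rv\eta_0$. Elsewhere $|\tilde z|\le C\eta_0/R$. Indeed, if $\tp\ge w$, then $|\tilde z|\le z\le v\bar m\ell(e^{\tp})/(R-1)$, and otherwise $|\tilde z|\le\bar z\le CQ/R$. Also $\|s_x-\omega\|_{L^1}\le C(\sqrt{\delta\cF_0}+\cF_0)$, because $|J-1|\le C(\sqrt{J\ell(J)}+\ell(J))$. Hence \eqref{id2} yields
\[
B^2\le2\lambda^4\int|\tE\tE_x|\le C_R\lambda\cF_0+CB\Big(\frac{\cF_0}R+\lambda\eps\big(\sqrt{\delta\cF_0}+\cF_0\big)\Big).
\]
Thus $B\le C_R\sqrt{\lambda\cF_0}+C(R^{-1}+\eps)\cF_0$, and \eqref{cross} is at most $(C_R\sqrt\eps+C/R)\cF_0$. We choose $R$ large and then $\eps$ small.
\end{proof}

\subsection{The minimizing deformation}

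\begin{lemma}\label{L:EL}
The functional $\cF(U,\cdot)$ attains its minimum on $\mathcal A$. Every minimizer is of class $C^2$, has $0<s_x\in W^{1,1}$, and satisfies $\cH(\pm\infty)=0$ and
\begin{equation}\label{EL}
(1-\theta)(b\cH)_x=s_x\,\Xi,
\end{equation}
where
\begin{align*}
\Xi&:=a_s\cK+a\big(\theta\tu-(1-\theta)\bar\Pi_sk\big)+\Xi_1,\\
\Xi_1&:=a_s\Big(KQ+v\bar m\,\ell(e^{\tp})+\frac{\lambda^2}2v(E^2-\bar E^2)\Big)+a\bar\Pi_s\tv .
\end{align*}
\end{lemma}

\begin{proof}
Let $\Gamma_s=a\bar\phi_s$. Up to a constant independent of $s$,
\[
-\lambda^2\int a\bar\phi_x\tE=\int\big(\Gamma(s)-\Gamma(v^S)\big)(z-1).
\]
After this substitution the first integrand in \eqref{F} depends only on $x$ and $s$. Its derivative with respect to $s$ is $\Xi$, because $\partial_sQ=-\tv/s^2$ and
\[
-v\tilde m\bar\phi_s-\lambda^2v\bar E\bar E_s+\bar\phi_s(z-1)=\bar P_s\tv .
\]
The function $\Xi$ is bounded and continuous. Moreover $|\Xi|\le C_U|s-v^S|+\Xi_0(x)$ for some $\Xi_0\in L^2$. Hence the first integral is continuous in $s\in v^S+L^2$.

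Along a minimizing sequence, Lemma \ref{L:equiv} bounds $\|s-v^S\|_{L^2}$ and $\int\omega\ell(s_x/\omega)$. The second bound makes $s_x$ equi-integrable. It also bounds $\int\omega$, since $1\le C(J+\ell(J))$. By monotonicity, $s-v^S$ is then bounded in $L^1$ and tends to zero uniformly at infinity. A subsequence therefore converges uniformly and in $v^S+L^2$, with $s_x$ converging weakly in $L^1$. The second integrand in \eqref{F} is nonnegative, lower semicontinuous and convex in $s_x$. So the limit is a minimizer.

For $\psi\in C_c^\infty$ we vary $s$ through $s\circ(\mathrm{id}+\tau\psi)^{-1}$. The derivative of $\cF$ at $\tau=0$ equals $-\int\psi s_x\Xi-(1-\theta)\int\psi_x\,b\cH$, which proves \eqref{EL}. Equivalently,
\begin{equation}\label{EL2}
\Big(\frac{bs_x}s\Big)_x=s_x\Big(\frac{\Xi}{1-\theta}+\Big(\frac{b\omega}s\Big)_s\Big).
\end{equation}
This is a linear equation for the integrable function $bs_x/s\not\equiv0$, with a bounded continuous coefficient. The remaining claims follow.
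\end{proof}

From now on $s$ is a minimizer. We put $V:=v+n$ and $H:=\|\cH\|_{L^\infty}$, and we define the dissipation
\begin{equation}\label{D}
\cD:=\int s_x\big(\mu k^2+\theta\mu\tu^2+\ell(\mu)\big)+\int n\big(w_x^2+\tp_x^2+\theta\tu_x^2\big).
\end{equation}
None of the constants in the next lemma depends on $U$.

\begin{lemma}\label{L:moments}
Let $N:=k^2+\theta\tu^2+\min(1,w^2)(1+|w|+\theta v)$. Then
\begin{equation}\label{M1}
\|s_x\|_{L^\infty}+H\le CS\delta,\qquad \int s_xN\le CS\min(\delta,\cD).
\end{equation}
For every $q\ge0$,
\begin{equation}\label{M2}
\int s_xV^q(1+z)\le C_{\theta,q}\,\delta,\qquad \int s_xV^q(k^2+\tu^2+w^2)\le C_{\theta,q}\min(\delta,\cD).
\end{equation}
\end{lemma}

\begin{proof}
Since $(a\bar\Pi)_s=\theta$, we can write
\[
\Xi_1=\theta v+a_s\Big(K(w-1)+z(\tp-1)+\frac{\lambda^2}2vE^2\Big)-as\bar\Pi_s .
\]
The term $z(\tp-1)$ may be very negative. We compensate it by an integrating factor. For constants $A,B$ to be chosen, let
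\[
\gamma(\phi):=A\min\{(B-\phi)_+,\,B+2S\},\qquad \varpi:=\frac{bs_x}s\exp\big(\lambda^2E\gamma(\phi)\big).
\]
By \eqref{sys} and \eqref{Modica},
\[
(\lambda^2E\gamma)_x=(z-1)\gamma+\lambda^2vE^2\gamma'\ge z(\gamma-2A)-\gamma .
\]
Put $\beta=sa_s/((1-\theta)b)\in[c,C]$. Then \eqref{EL2} gives
\[
(\log\varpi)_x\ge c_1(k^2+\theta\tu^2+\theta v)+\beta Kw+z\big[\beta(\tp-1)+\gamma-2A\big]-\gamma-C
\]
with $c_1=c_1(K,M)>0$.

Choose $A=A(K,M)\ge\sup\beta$. On $\{\phi\ge-2S\}$ the bracket is smallest at $\phi=B$, so it is at least $1$ if $B=B(K,M)$ is large. On $\{\phi<-2S\}$ we have $z(1+|\phi|)\le C\theta^2Sv$. For small $\theta$ it follows that $z[\cdots]\ge z-c_1\theta v/4$ everywhere. Next, $-w\le\log v+C$ implies $\beta Kw+c_1\theta v/4\ge c|w|-CS$. Finally $\gamma\le CS$. Altogether,
\[
\varpi_x\ge(c\,\cN-CS)\varpi,\qquad \cN:=k^2+\theta\tu^2+\theta v+|w|+z .
\]
By \eqref{Modica}, $|\lambda^2E\gamma|\le C\lambda e^{\phi/2}(B-\phi)_+\le C$, so $\varpi$ is comparable to $s_x$. Let $\psi\ge0$ be bounded and Lipschitz. Integrating $(\varpi\psi)_x$ over half-lines $(x,\infty)$, we obtain
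\begin{equation}\label{basic}
\sup_\R s_x\psi+\int s_x\psi\,\cN\le C\int s_x\big(S\psi+|\psi_x|\big).
\end{equation}

The choice $\psi=1$, together with $\omega\le C\delta^2$, proves the bounds by $CS\delta$ in \eqref{M1}. Now let $\psi_0=\min(1,w^2)$. Then $\psi_0\le C\ell(\mu)$, and $\psi_{0,x}$ vanishes where $|w|>1$. Hence $\int s_x(S\psi_0+|\psi_{0,x}|)\le CS\cD$. Since $\mu\ge c$ where $|w|\le1$, the choice $\psi=\psi_0$ completes the proof of \eqref{M1}.

For \eqref{M2} take $\psi=V^q\psi_1$ with $\psi_1\in\{1,\psi_0\}$. By \eqref{id1}, $|V_x|\le V(|k|+|\tu|+C)$. Young's inequality and $\cN\ge|w|$ give
\[
C\big(SV^q+|(V^q)_x|\big)\le V^q\big(\tfrac14\cN+C_{\theta,q}\big)\le\tfrac12V^q\cN+C'_{\theta,q}.
\]
Thus \eqref{basic} yields $\int s_xV^q\psi_1(1+\cN)\le C_{\theta,q}\int s_x(\psi_1+|\psi_{1,x}|)$. As $q$ is arbitrary and $w^2\le CV\psi_0$, this proves \eqref{M2}.
\end{proof}

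\section{Elliptic estimates}

We write $F_1=\cO(F_2)$ if $|F_1|\le C_\theta V^q|F_2|$ pointwise, with an absolute exponent $q$. For example, $w=\cO(1)$, while $\tv$ and $\mu-1$ are $\cO(w)$. Set
\[
Z:=\lambda\cD,\qquad g:=\sqrt Z+\lambda H+\eps|w| .
\]
In this section we use the Eulerian coordinate $dy=v\,dx$. In this coordinate
\[
\phi_y=E,\qquad m_y=mE,\qquad \lambda^2E_y=m-n,\qquad \int F_y^2\,dy=\int nF_x^2\,dx\quad\text{for any }F.
\]

\begin{lemma}\label{L:point}
We have $m+1/m\le CV^2(1+Z)^2$. If $Z\le1$, then $\zeta$, $\tilde z$, $\lambda\tE$ and $\lambda Y$ are $\cO(g)$.
\end{lemma}

\begin{proof}
Fix a point, and let $I$ be an interval of $y$-length $\lambda/(1+Z)$ containing it. By \eqref{D}, the oscillations of $w$ and $\tp$ on $I$ are at most $\min(1,\sqrt Z)$. Hence each of $n$, $m$, $V$, $g$ varies on $I$ by at most a factor $C$. Averaging $\lambda^2E_y=m-n$ over $I$ and using \eqref{Modica}, we get
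\[
m\le C\big(n+(1+Z)\sqrt m\big),\qquad n\le C\big(m+(1+Z)\sqrt m\big).
\]
This proves the first claim.

Let $Z\le1$. Then $z$ and $1/z$ are $\cO(1)$, so $\zeta=\cO(\tilde z)$ and $\tilde z=\cO(\zeta)$. By \eqref{id2}, \eqref{id3} and \eqref{M1}, both $\hat z-\bar z$ and $\lambda Y$ are $\cO(g)$. Each outer third of $I$ contains a point where $\lambda|\tp_y|\le C\sqrt Z$. At these two points $\lambda\tE=\cO(g)$, by \eqref{id3}. Since $\lambda^2\tE_y=n(z-\hat z)$, the mean value theorem gives a point of $I$ where $z-\hat z=\cO(g)$, and thus $\zeta=\cO(g)$. The oscillation of $\zeta$ on $I$ is at most $2\sqrt Z$, so $\zeta$ and $\tilde z$ are $\cO(g)$ on all of $I$. Integrating $\lambda^2\tE_y=n(z-\hat z)$, we conclude that $\lambda\tE=\cO(g)$ on $I$.
\end{proof}

In the next lemma, $U$ is the value of an $H^2$ solution at some time.

\begin{lemma}\label{L:Et}
We have $\lambda^2|E_t|\le Cm^{3/4}\big(\lambda\int nu_x^2\big)^{1/2}$. If $Z\le1$, then $j:=\lambda^2(E_t+E_x)=\cO(g)$.
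\end{lemma}

\begin{proof}
The operator $\mathcal T\chi:=-(\chi_y/m)_y+\chi/\lambda^2$ is an isomorphism from $H^1$ to $H^{-1}$. For $\beta=\pm1$ put $\|\chi\|_\beta^2:=\int m^{\beta-1}(\chi_y^2+m\chi^2/\lambda^2)\,dy$. By \eqref{Modica},
\[
\langle\mathcal T\chi,m^\beta\chi\rangle=\|\chi\|_\beta^2+\beta\int m^{\beta-1}E\chi\chi_y\,dy\ge\Big(1-\frac1{\sqrt2}\Big)\|\chi\|_\beta^2 .
\]
Integrating $(m^{\beta-1/2}\chi^2)_y$ and using \eqref{Modica} again, we also get $m^{\beta-1/2}\chi^2\le C\lambda\|\chi\|_\beta^2$. Taking $\beta=-1$ and $\beta=1$ respectively, we deduce
\begin{align}
\mathcal T\chi=-(mF_y)_y/m&\quad\Longrightarrow\quad|\chi|\le Cm^{3/4}\sqrt\lambda\,\|F_y\|_{L^2(dy)},\label{T1}\\
\mathcal T\chi=-(F_y/m)_y&\quad\Longrightarrow\quad|\chi|\le Cm^{-1/4}\sqrt\lambda\,\|F_y\|_{L^2(dy)}.\label{T2}
\end{align}

Let a dot denote $\partial_t$ or $\partial_t+\partial_x$. Then $\dot v=F_x$, with $F=u$ or $F=u+v-L$ respectively. Put $\chi=\lambda^2\dot E$. Differentiating $\lambda^2E_x=z-1$ and $\phi_x=vE$ gives
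\[
\dot\phi=\chi_y/m-F_y,\qquad (\dot\phi)_y=EF_y+\chi/\lambda^2 .
\]
Hence $\mathcal T\chi=-(mF_y)_y/m$, and the first claim follows from \eqref{T1}.

For the second claim we decompose
\[
u+v-L=F_1+v\psi,\qquad F_1:=\tu-s(1-e^{-w})_+,\qquad \psi:=(1-\mu)_+ .
\]
Using $\lambda^2E_y=m-n$, one checks that $\mathcal T((z-1)\psi)=-(m(v\psi)_y)_y/m+(\psi_y/m)_y$. Therefore $j=(z-1)\psi+\chi_1+\chi_2$, where $\chi_1$ is as in \eqref{T1} with $F=F_1$, and $\chi_2$ is as in \eqref{T2} with $F=\psi$. We have $|\psi_x|\le|w_x|$ and $|F_{1,x}|\le|\tu_x|+C|w_x|+s_x|w|$. By Lemma \ref{L:moments}, $\int n(\psi_x^2+F_{1,x}^2)\le C_\theta\cD$. By Lemma \ref{L:point}, $\chi_1$ and $\chi_2$ are then $\cO(\sqrt Z)$. Finally, $|z-1|\psi\le|\tilde z|+C\eps|w|=\cO(g)$.
\end{proof}

\section{Estimate of the weighted relative functional}

Let $U$ be an $H^2$ solution, and let $\cR$ be the time derivative of $\cF(U(t),s)$ with $s$ held fixed. The time derivative of the last three terms in the first bracket of \eqref{F} is $-\tilde Pv_t+\lambda^2(\tp E_t)_x$. Hence
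\begin{equation}\label{R0}
\cR=\int a\big((1-\theta)kh_t+\theta\tu u_t-\tilde\Pi v_t\big)-\lambda^2\int a_x\tp E_t .
\end{equation}
This section is devoted to the following estimate.

\begin{lemma}\label{L:key}
One can fix $\theta$, and then $\eps_0$, depending only on $K$ and $M$, so that $\cR\le-c\cD$ at every time $t$ and for every minimizer $s$ of $\cF(U(t),\cdot)$.
\end{lemma}

\subsection{The identity for the weighted relative functional}
Put $\pi:=\Pi/\bar\Pi$ and $\hat u:=(1-\theta)k+\theta\tu$. Then
\begin{equation}\label{pi}
a\tilde\Pi=b(\pi-1),\qquad a\Pi_x=b\pi_x+a\pi\bar\Pi_ss_x,\qquad u_x=\tu_x-s_x .
\end{equation}
Inserting \eqref{sys} and \eqref{pi} in \eqref{R0} and integrating by parts, we obtain
\begin{equation}\label{R1}
\begin{split}
\cR={}&(1-\theta)\int b\pi_x(\tu-k)+\int s_x\big(\theta(\pi-1)\tu-a\pi\bar\Pi_s\hat u+a\tilde\Pi\big)\\
&+\theta\int a\tu(nu_x)_x-\lambda^2\int a_x\tp E_t .
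\end{split}
\end{equation}
By \eqref{EL}, $(1-\theta)\int b\pi_x\cH=-\int s_x\pi\,\Xi$. We use this together with \eqref{id1} and $(\omega/s)_s=-1-\bar\Pi_s$. The terms linear in $k$ cancel, and we are left with
\begin{equation}\label{R2}
\cR=-\int a_x\pi\cK+(1-\theta)\cR_1+\cR_2+\theta\cR_3,
\end{equation}
where
\begin{gather*}
\cR_1:=-\int b\pi_xw_x,\qquad
\cR_2:=\int s_x(a\tilde\Pi-\pi\Xi_1)-\lambda^2\int a_x\tp E_t,\\
\cR_3:=\int a\tu\big((nu_x)_x+\pi(\omega/s)_x\big)+\int s_x(\pi-1)\tu .
\end{gather*}

\subsection{The case $Z\ge1$}
Here we use \eqref{R1}. Let $D^\circ:=\int n\big((\log v)_x^2+\phi_x^2+u_x^2\big)$. By Lemma \ref{L:moments}, $\cD\le2D^\circ+C_\theta\delta$. We apply \eqref{pi}, the first equality in \eqref{id1}, and $-\int a\Pi_x\omega/s=\int\Pi(a\omega/s)_x$. This gives
\[
\cR=(1-\theta)\int a\Pi_x(\log v)_x-\theta\int anu_x^2-\lambda^2\int a_x\tp E_t+\cR',
\]
with
\[
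|\cR'|\le C\int s_x\Big((1+\Pi)(1+|k|+|\tu|)+n|u_x|(1+|\tu|)\Big).
\]
We have $0<\Pi\le Kn+m$ and $m=nz$. By Lemma \ref{L:point},
\[
m(|k|+|\tu|)\le CVZ(m+k^2+\tu^2),\qquad |\tp|+|\log z|\le CV\sqrt Z .
\]
Lemmas \ref{L:moments} and \ref{L:Et} therefore give
\[
|\cR'|+\lambda^2\int a_x|\tp E_t|\le C_\theta\big(\delta Z+\sqrt{\delta ZD^\circ}\big).
\]
Next, $\Pi_x(\log v)_x=-Kn(\log v)_x^2-n\phi_x^2+E(\log z)_x$, and
\[
\int aE(\log z)_x=-\frac1{\lambda^2}\int a(z-1)\log z-\int a_xn\phi_x\log z\le C_\theta\sqrt{\delta ZD^\circ}.
\]
Since $\delta\le\delta Z=\eps\cD$, Young's inequality yields
\begin{equation}\label{large}
\cR\le-c\theta\cD+C_\theta\,\eps\cD\qquad\text{if }Z\ge1 .
\end{equation}

\subsection{Preliminary estimates for $Z\le1$}
In the rest of this section $Z\le1$, so that $g=\cO(1)$. Lemma \ref{L:point} and \eqref{prof2} allow us to replace the electric quantities by their quasi-neutral values:
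\begin{equation}\label{qn}
\tp=w+\cO(g),\quad \tilde m=\frac{\mu-1}s+\cO(g),\quad v\bar m\,\ell(e^{\tp})=Q+\cO\big((|w|+g)g\big),\quad \pi=\mu+\cO(g).
\end{equation}
For the last relation we used $\bar\Pi(\pi-\mu)=n\tilde z-\frac{\lambda^2}2(E^2-\mu\bar E^2)$. It follows that
\begin{equation}\label{Xi1}
\Xi_1=\kappa\big(a_sQ-a\tv/s^2\big)+\cO(g)=bw+\theta sQ+\cO(g),\qquad |\Xi|\le C(\sqrt N+N)+\cO(g).
\end{equation}
By \eqref{EL}, $H\le C\int s_x|\Xi|$. On the other hand, \eqref{Xi1} and Lemma \ref{L:moments} give
\[
\int s_x|\Xi|\le CS\sqrt{\delta\cD}+C_\theta\big(\sqrt\eps\sqrt{\delta\cD}+\eps H\big).
\]
For small $\eps$ we conclude, using $|\cH_x|\le Cs_x(|\Xi|+H)$, that
\begin{equation}\label{Hb}
H+\|(s\cH)_x\|_{L^1}\le CS\sqrt{\delta\cD}.
\end{equation}

Put $f:=|k|+|\tu|+|w|+H+k^2+\tu^2+g$. By \eqref{id1}, \eqref{qn} and \eqref{Xi1},
\begin{equation}\label{fb}
w_x,\ \tp,\ \Xi=\cO(f),\qquad \cH_x=\cO(s_xf).
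\end{equation}
By \eqref{Hb}, $g\le C_\theta\sqrt{\lambda\cD}+\eps|w|$. By \eqref{M2} and \eqref{Hb},
\[
\int s_xV^qf\le C_{\theta,q}\sqrt{\delta\cD},\qquad \int s_xV^qf|w|\le C_{\theta,q}\cD .
\]
Therefore
\begin{equation}\label{negl}
\int s_xV^qfg\le C_{\theta,q}\sqrt\eps\,\cD .
\end{equation}
We write $\mathrm{Err}$ for any quantity bounded in absolute value by $C_\theta\,\eps^{1/4}\cD$. By \eqref{negl}, the integral of a function that is $\cO(s_xfg)$ is of this type.

\subsection{Main estimates}

\subsubsection{Estimate of $\cR_1$}
By \eqref{id3}, $\Pi_x-\mu\bar\Pi_x=n(Kw_x+\tp_x)$. So \eqref{pi} and \eqref{qn} give $b\pi_x=an(Kw_x+\tp_x)+\cO(s_xg)$. Since $w=\tp-\zeta$,
\[
\cR_1=-\int an(Kw_x^2+\tp_x^2)+\int an\tp_x\zeta_x+\mathrm{Err}.
\]
By \eqref{M1}, $|\hat z-\bar z|\le CS\eps^2$, so $\hat z$ is close to $1$. Let $\hat\zeta:=\log(z/\hat z)$, which is $\cO(g)$. Integrating by parts and using \eqref{id2} and \eqref{id3}, we get
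\[
\int an\tp_x\zeta_x=-\frac1{\lambda^2}\int a(z-\hat z)\hat\zeta+\int aY_x\hat\zeta-\int a_xn\tp_x\hat\zeta+\int a(\tE-Y)\Big(\log\frac{\hat z}{\bar z}\Big)_x .
\]
The first term on the right is nonpositive. From $s_{xx}=\omega_ss_x+(s\cH)_x$ and \eqref{fb} we obtain
\[
Y_x=\cO(s_xf),\qquad \big(\log(\hat z/\bar z)\big)_x=\cO(\lambda^2s_xf).
\]
Hence, by Lemma \ref{L:point}, the second and fourth integrands are $\cO(s_xfg)$. The third term is at most $C_\theta\sqrt{\cD}\,(\int s_xV^qg^2)^{1/2}$, and \eqref{negl} applies because $g\le f$. We conclude that
\begin{equation}\label{est1}
\cR_1\le-\int an(Kw_x^2+\tp_x^2)+\mathrm{Err}.
\end{equation}

\subsubsection{Estimate of $\cR_2$}
The integrand of $\cR_2$ contains terms that are linear in the perturbation. We remove them by means of the Wronskian
\[
W:=\lambda^2(\bar E_s\tp-\bar\phi_s\tE),
\]
which is $\cO(g)$ by \eqref{prof2} and Lemma \ref{L:point}. From \eqref{sys} and \eqref{prof1} we compute
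\begin{gather*}
\omega W=(\bar z-1)\tp-\lambda^2s\bar E\tE,\qquad W_x+\omega_sW=\mathcal L+\lambda^2s\cH(\bar E_{ss}\tp-\bar\phi_{ss}\tE),\\
\mathcal L:=\bar z_s\tp-\bar\phi_s\tilde z+\lambda^2(\bar E_s\tv E-\bar E\tE).
\end{gather*}
Consequently
\[
(as_xW)_x=s_x(a\mathcal L+a_s\omega W)+(as\cH)_xW+\lambda^2as\,s_x\cH(\bar E_{ss}\tp-\bar\phi_{ss}\tE).
\]
The last two terms are $\cO(s_xfg)$, by \eqref{fb} and $\lambda H\le g$. Hence $\int s_x(a\mathcal L+a_s\omega W)=\mathrm{Err}$. Moreover $\lambda^2E_t=j-(z-1)$, and $\int a_x\tp j=\mathrm{Err}$ by Lemma \ref{L:Et}. Therefore $\cR_2=\int s_x\Theta+\mathrm{Err}$, where
\[
\Theta:=a\tilde\Pi-\pi\Xi_1+a_s\tp(z-1)-a\mathcal L-a_s\omega W=a\Theta_1+a_s\Theta_2-(\pi-1)\Xi_1
\]
and, by direct expansion,
\begin{align*}
\Theta_1&=\tilde\Pi-\bar\Pi_s\tv-\mathcal L
=\frac{K(\mu-1)^2}{s\mu}+\bar\phi_s\tv\tilde m+(1+s\bar\phi_s)(\tilde m-\bar m\tp)-\frac{\lambda^2}2\tE^2-\lambda^2\bar E_s\tv\tE,\\
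\Theta_2&=-KQ-v\bar m\,\ell(e^{\tp})+\tp\tilde z-\frac{\lambda^2}2v\tE^2-\lambda^2\bar E\tv\tE .
\end{align*}
All terms are now quadratic. Note that $|1+s\bar\phi_s|\le C\eps$ and $\tv/s^2=(1-\mu)/(s\mu)$. By Lemma \ref{L:point}, \eqref{qn} and \eqref{Xi1}, we have, up to errors $\cO(fg)$,
\[
\Theta_1=\frac{\kappa(\mu-1)^2}{s\mu},\qquad \Theta_2=-\kappa Q,\qquad (\pi-1)\Xi_1=\kappa a_s(\mu-1)Q+\frac{\kappa a(\mu-1)^2}{s\mu}.
\]
Thus $\Theta=-\kappa a_s\mu Q+\cO(fg)$, that is,
\begin{equation}\label{est2}
\cR_2=-\kappa\int a_x\ell(\mu)+\mathrm{Err}.
\end{equation}

\subsubsection{Estimate of $\cR_3$}
Here the dependence of the constants on $\theta$ matters. We replace $\pi$ by $\mu$ and use $nu_x=n\tu_x-\mu(\cH+\omega/s)$ to get
\begin{equation}\label{R3}
\cR_3=-\int an\tu_x^2-\int s_x\tu\big(a_sn\tu_x+anw_x-(\mu-1)\big)-\int a\mu\tu\,\cH_x+\mathrm{Err}.
\end{equation}
Since $\mu\le C(1+\ell(\mu))$, the bounds \eqref{M1} and \eqref{Hb} give $H^2\int s_x\mu\le CS^2\cD$. Also $\int s_x\mu N\le C\cD$, directly from the definitions. Using $\tu=k-w_x+\cH$, we obtain
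\begin{equation}\label{u2}
\int s_x\mu(\tu^2+N+H^2)\le CS^2\cD .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{M1}, \eqref{u2} and $(\mu-1)^2\le C(1+\mu)\ell(\mu)$,
\begin{equation}\label{u3}
\int s_x|\tu|\big(n|\tu_x|+n|w_x|+|\mu-1|\big)\le C\theta^{-1/2}S^{3/2}\cD .
\end{equation}

For the last integral in \eqref{R3}, write $\tu=u_1+u_2$ with $u_1=\max(-1,\min(\tu,1))$. By \eqref{Xi1} and \eqref{u2},
\[
\Big|\int a\mu u_1\cH_x\Big|\le C\int s_x\mu(\tu^2+N+H^2)+\mathrm{Err}\le CS^2\cD+\mathrm{Err}.
\]
The second part satisfies $|u_2|\le\min(|\tu|,\tu^2)$ and $|u_{2,x}|\le|\tu\tu_x|$. Since $\cH=s_x/s-\omega/s$,
\[
\Big|\int a\mu u_2\cH_x\Big|=\Big|\int(a\mu u_2)_x\frac{s_x}s+\int a\mu u_2\Big(\frac\omega s\Big)_x\Big|
\le C\int s_x\mu\big(S\tu^2+|\tu|(|w_x|+|\tu_x|)\big),
\]
and \eqref{u2} and \eqref{u3} apply again. Altogether,
\begin{equation}\label{est3}
\theta\cR_3\le-\theta\int an\tu_x^2+C\sqrt\theta\,S^3\cD+\mathrm{Err}.
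\end{equation}

\subsubsection{Combining the estimates}
By \eqref{qn} and \eqref{negl}, $\int a_x\pi\cK=\int a_x\mu\cK+\mathrm{Err}$. Inserting \eqref{est1}, \eqref{est2} and \eqref{est3} in \eqref{R2}, we arrive at
\[
\cR\le-\big(c-C\sqrt\theta\,S^3-C_\theta\,\eps^{1/4}\big)\cD\qquad\text{if }Z\le1 .
\]
Since $\sqrt\theta\log^3(1/\theta)\to0$ as $\theta\to0$, we can fix $\theta=\theta(K,M)$ with $C\sqrt\theta S^3\le c/4$. We then take $\eps_0$ small. Together with \eqref{large}, this proves Lemma \ref{L:key}. From now on the dependence on $\theta$ is absorbed in $c$ and $C$.

\section{Proof of Proposition \ref{Apriori}}

Let $\cF_*(t):=\min_{\mathcal A}\cF(U(t),\cdot)$. By Lemma \ref{L:equiv}, the minimizers for $t\in[0,T]$ lie in a bounded subset of $v^S+L^2$. On this set the derivative \eqref{R0} is bounded, uniformly on $[0,T]$. So $\cF_*$ is Lipschitz.

Suppose that $\cF_*$ is differentiable at $t\in(0,T)$, and let $s$ be a minimizer at time $t$. The function $\cF(U(\cdot),s)-\cF_*$ has a minimum at $t$. Lemma \ref{L:key} therefore gives
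\begin{equation}\label{mono}
\cF_*'(t)=\cR\le-c\cD .
\end{equation}
Thus $\cF_*(t)\le\cF(U_0,v^S)\le C\cE(U_0|U^S)$, and \eqref{orbital} follows from Lemmas \ref{L:translate} and \ref{L:equiv}.

Let $\xi$ be as in Lemma \ref{L:translate}. Following Kanel' \cite{Ka}, we put $\Psi(r)=\int_0^r(e^\tau-1-\tau)^{1/2}d\tau$. The Cauchy--Schwarz inequality gives $|\Psi(\log(v/v^\xi))|\le\cE(U|U^\xi)$. Since $\Psi(\pm\infty)=\pm\infty$, the bounds on $v$ follow. In particular $\|U-U^\xi\|_{L^2}\le C_0$.

In view of \eqref{mono}, it remains to prove $\dd(t,\xi)\le C_0\cD$. Write $U-U^\xi=(\tv,\tu)+(d,-d)$ with $d=s-v^\xi$. The bounds on $v$ and $s_x$ give
\[
\int\big(\tv_x^2+\tu_x^2\big)+\int s_x(\tv^2+\tu^2)\le C_0\cD .
\]
We also have $H^2+\|d\|_{L^\infty}^2+\|d_x\|_{L^2}^2\le C_0\cD$. If $Z\le1$, this follows from \eqref{Hb} and Lemma \ref{L:translate}. If $Z\ge1$, then $\cD\ge c$, and the left side is bounded by \eqref{M1}. This controls the gradient term in $\dd(t,\xi)$.

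If $\cD$ is smaller than a suitable $c_0>0$, then $s_x=\omega(v^\xi+d)+s\cH\ge c_\delta$ on $[\xi-1,\xi+1]$. Hence the integral of $|U-U^\xi|^2$ over this interval is at most $C_0\cD$. With the gradient bound, this gives $|U-U^\xi|^2\le C_0(1+|x-\xi|)\cD$ on $\R$, which controls the weighted term in $\dd(t,\xi)$. If $\cD\ge c_0$, we use $\|U-U^\xi\|_{L^2}\le C_0$ instead. \qed

\appendix

\section{The profile and the Poisson equation}

\begin{proof}[Proof of Lemma \ref{L:profile}]
By \eqref{sys}, a traveling wave of speed $1$ with $v=s$ and $u=L-s$ is a solution of
\begin{equation}\label{ode}
\dot s=\lambda\big(s(L-s)-K-sP\big),\qquad \dot P=F,\qquad \dot F=s\big(P+F^2/2\big)-1 .
\end{equation}
Here $F=\lambda E$, the dot is $\lambda$ times the spatial derivative, and $L=\sqrt{4\kappa+\delta^2}$. The points $(v_\pm,1/v_\pm,0)$ are equilibria. We claim that they lie on a locally invariant curve that is a graph over $s$, with $C^4$ norm at most $C$.

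For $\lambda=0$ the curve $\{P=1/s,\ F=0\}$ consists of equilibria, with normal eigenvalues $\pm\sqrt s$. By Fenichel's theorem \cite{Fe}, any compact piece of such a normally hyperbolic curve persists for $\lambda\le\lambda_1(K,M)$ as a locally invariant graph. This graph is $C^4$ in $s$ and in the parameters, and it contains all equilibria in a fixed neighborhood of the piece. The claim follows for $\lambda\le\lambda_1$.

If $\lambda_1\le\lambda\le C$, then $\delta\le\eps/\lambda_1$ is small. For $\delta=0$, the linearization of \eqref{ode} at $(\sqrt\kappa,1/\sqrt\kappa,0)$ has the simple eigenvalue $0$, with eigenvector $(1,-1/\kappa,0)$. Its other eigenvalues are the roots of $r^2+\lambda r/\sqrt\kappa-\sqrt\kappa$, which are real and nonzero. The center manifold theorem with parameters $(\lambda,\delta)$, and the compactness of $[\lambda_1,C]$, prove the claim in this case.

Let $\bar P$ be the $P$-component of the graph. Invariance means that the $F$-component is $\lambda\omega\bar P_s=\lambda\bar E$, and that $\lambda^2\omega\bar E_s=\bar z-1$. Since $\omega(v_\pm)=0$ and $\|\omega\|_{C^4}\le C$, we have $|\omega|\le C\delta^2$ and $|\omega_s|+|\bar E_s|\le C\delta$. Hence
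\[
s\bar P-1=\lambda^2\big(\omega\bar E_s-s\bar E^2/2\big)
\]
has $C^2$ norm at most $C\lambda^2\delta\le C\eps$. The bound on $\omega_{ss}$ follows from $\omega=(s-v_-)(v_+-s)-(s\bar P-1)$. Finally $\bar m_s=\bar P_s(1+\lambda^2\omega\bar E_s)=s\bar m\bar P_s$, which gives $\bar\phi_s=s\bar P_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Poisson}]
Take a compact interval containing the ranges of $\log n$ and $\phi^S$, and continue the exponential by its tangent lines outside this interval. The equation for $\phi-\phi^S$ is then given by a strongly monotone Lipschitz map from $H^1$ to $H^{-1}$, so it is uniquely solvable. The maximum principle gives $\inf n\le m\le\sup n$, both for the modified and for the original equation. Hence the two equations have the same solution. The implicit function theorem, together with $\phi_x=vE$ and $\lambda^2E_x=z-1$, gives the regularity and the $C^1$ dependence.

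We have $P(\pm\infty)=1/v_\pm>0$. At a critical point of $P$ we have $E=P_x=0$, so $P=m>0$ there. This proves \eqref{Modica}, and in particular $E$ is bounded. The last claim follows on testing the difference of the two equations with $\phi_1-\phi_2$.
\end{proof}

\section{Global existence}

Constants $c_*,C_*$ may depend on the parameters and on upper bounds for $\cE(U_0|U^S)$ and $\|u_{0x}\|_{L^2}$. Unmarked norms are those of $L^2$.

First let $U_0-U^S\in H^2$. By Proposition \ref{Apriori}, on the interval of existence there are points $\xi_0(t)$ such that
\begin{equation}\label{B1}
\|U-U^{\xi_0(t)}\|+\|v_x\|+\|E\|+\|V\|_{L^\infty}\le C_* .
\end{equation}
Moreover $\|u_x\|^2\le2\dd_*+C$, so the integral of $\|u_x\|^2$ over any time interval of length at most one is bounded by $C_*$. Multiply the momentum equation by $-u_{xx}$ and use $\|u_x\|_{L^\infty}^2\le2\|u_x\|\|u_{xx}\|$. This gives
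\begin{equation}\label{B2}
\frac d{dt}\|u_x\|^2+c_*\|u_{xx}\|^2\le C_*(1+\|u_x\|^2).
\end{equation}
Hence $\|u_x\|\le C_*$, uniformly in time. Then $\|v(t)-v_0\|\le C_*t$. By \eqref{B1}, $\xi_0(t)$ and $\|U(t)-U^S\|_{H^1}$ remain bounded on bounded time intervals. By Proposition \ref{P:local} the solution is global.

We have $\|U_t\|+\|v_{xt}\|\le C_*(1+\|u_{xx}\|)$ and $\|U\|_{L^\infty}\le C_*$. For every fixed $\xi$, \eqref{B2} therefore gives $\partial_t\dd(t,\xi)\le-c_*\|u_{xx}\|^2+C_*(1+\|u_{xx}\|)\le C_*$. Consequently
\begin{equation}\label{B3}
\dd_*(t')\le\dd_*(t)+C_*(t'-t)\qquad\text{for }t'\ge t .
\end{equation}

For $H^1$ data, we approximate $U_0$ in $H^1$ by $H^2$ data. All the bounds above are uniform along the approximation. By Proposition \ref{P:local}, the solution with data $U_0$ is global and is the limit of the approximate solutions in $C([0,T];H^1)$, for each $T$. Thus \eqref{orbital}, \eqref{apriori}, \eqref{B1} and \eqref{B3} hold for it as well. This proves (i) and (ii).

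\section{Time-asymptotic behavior}

\subsection*{Construction of the shift}
Since $\dd_*\in L^1(0,\infty)$, \eqref{B3} implies $\dd_*(t)\to0$. Let
\[
\Phi(t,\xi):=\int v_x\,v^\xi_{xx}=-\int v\,v^\xi_{xxx},
\]
which is a $C^1$ function. Suppose that $\dd(t,\xi_1)$ is small. Then $\Phi(t,\cdot)$ is within $C_*\dd(t,\xi_1)^{1/2}$, in $C^1$, of the function $\xi\mapsto\int v^{\xi_1}_xv^\xi_{xx}$, which has a simple zero at $\xi_1$. So $\Phi(t,\cdot)$ has a unique zero $\xi(t)$ near $\xi_1$, and $|\xi(t)-\xi_1|\le C_*\dd(t,\xi_1)^{1/2}$. Any two such points $\xi_1,\xi_2$ are close to each other, because $\|v^{\xi_1}_x-v^{\xi_2}_x\|$ is small.

Hence $\xi(t)$ is well defined for large $t$, and $\dd(t,\xi(t))\le C_*\dd_*(t)$. By the implicit function theorem it is $C^1$, with
\[
|\dot\xi-1|=\frac{\big|\int(u+v)_x\,v^\xi_{xxx}\big|}{\big|\int v_x\,v^\xi_{xxx}\big|}\le C_*\dd_*^{1/2}.
\]
Here we used that $u^\xi+v^\xi$ is constant. We set $X(t)=\xi(t)-t$ for large $t$, and extend it to a $C^1$ function with $X(0)=0$. Then $\dot X\in L^2(0,\infty)$ and $\dot X\to0$.

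Put $\check U=(\check v,\check u):=U-U^{\xi(t)}$. For fixed $R$, the $L^2$ norm of $\check U$ on $[\xi-R,\xi+R]$ tends to zero. If $|\xi-\xi_0|>R\ge1$, the norm of $v^\xi-v^{\xi_0}$ on this interval is at least $c_*\sqrt R$. Taking $R$ large and using \eqref{B1}, we see that $\xi-\xi_0$, and hence $\|\check U\|$, stays bounded. Since $\|\check U_x\|\to0$, it follows that $\|\check U\|_{L^\infty}\to0$.

\subsection*{Decay in $L^2$}
We use truncated entropies, an idea taken from \cite{MY,WY}. Let $\varphi_-+\varphi_+=1$ be smooth nonnegative functions of $x-\xi(t)$, with $\varphi_\pm=0$ for $\pm(x-\xi)\le-1$. Since $\Pi=\kappa n+\lambda^2(nE_x-E^2/2)$, for large $t$ we have
\[
\check v_t-\check u_x=\dot Xv^\xi_x,\qquad \check u_t+\Big(\frac\kappa{v_\pm+\check v}\Big)_x=\dot Xu^\xi_x+(r_\pm)_x .
\]
On the support of $\varphi_\pm$ we have $|v^\xi-v_\pm|\le C_*v^\xi_x$, and therefore
\[
|r_\pm|\le C_*\big(|\check u_x|+|\check E|+|\check E_x|+v^\xi_x|\check v|\big),\qquad \check E:=E-E^\xi .
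\]
Multiply the identity $(\log(z/z^\xi))_x=v\check E+\check vE^\xi+(\log(v/v^\xi))_x$ by $\check E$, integrate by parts, and use $\lambda^2\check E_x=z-z^\xi$. This gives $\|\check E\|_{H^1}^2\le C_*\dd_*$. So the integral of $r_\pm^2$ over the support of $\varphi_\pm$ is at most $C_*\dd_*$.

Fix $F\in C_c^\infty(\R)$ with $F(\rho)=\rho^2$ on $[-1,1]$. For $0<A<1/2$, let $\chi_A$ be the solution on $[-\frac12,\frac12]^2$ of
\[
\chi_A(\rho_1,\rho_2)=A^2F(\rho_1/A)+A^2F(\rho_2/A)+\int_0^{\rho_1}\!\!\int_0^{\rho_2}\chi_A .
\]
The integral operator has norm at most $1/4$ in the uniform norm. It follows that $|\chi_A|\le CA^2$, and that $\chi_A\ge|\rho|^2/2$ on $[-A,A]^2$. Differentiating the equation, we see that $\chi_A$ is bounded in $C^2$ uniformly in $A$, and that it vanishes with its gradient at the origin. Define
\[
\eta_\pm(\check U):=\sqrt{v_\pm+\check v}\;\chi_A(\rho_1,\rho_2),\qquad \rho_i:=\frac14\Big(\log\Big(1+\frac{\check v}{v_\pm}\Big)+(-1)^i\frac{\check u}{\sqrt\kappa}\Big).
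\]
Since $\partial_1\partial_2\chi_A=\chi_A$, we have $(v_\pm+\check v)^2\partial_{\check v}^2\eta_\pm=\kappa\,\partial_{\check u}^2\eta_\pm$. Thus $\eta_\pm$ is an entropy of the inviscid system, and its flux $q_\pm$ can be chosen so that $|\eta_\pm|+|q_\pm|\le C|\check U|^2$.

For large $t$, the quantity $I_A(t):=\sum_\pm\int\varphi_\pm\eta_\pm(\check U)$ therefore satisfies
\[
I_A'=\sum_\pm\int\Big(\varphi_{\pm,x}(q_\pm-\dot\xi\eta_\pm)+\dot X\varphi_\pm\nabla\eta_\pm\cdot U^\xi_x-(\varphi_\pm\partial_{\check u}\eta_\pm)_x\,r_\pm\Big)\le C_*\dd_* ,
\]
with $C_*$ independent of $A$. Since $\|\check U\|_{L^\infty}\to0$, for each fixed $A$ we eventually have $I_A\ge c\|\check U\|^2$. Hence, for every large $t_0$,
\[
c\limsup_{t\to\infty}\|\check U(t)\|^2\le I_A(t_0)+C_*\int_{t_0}^\infty\dd_*\,dt .
\]
By dominated convergence, $I_A(t_0)\to0$ as $A\to0$. Letting then $t_0\to\infty$, we obtain $\|\check U\|\to0$. Together with $\|\check U_x\|\to0$ and the last assertion of Lemma \ref{L:Poisson}, this gives \eqref{behavior}. The proof of Theorem \ref{Main} is complete.

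\end{document}
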